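\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Ft}{\mathbb F_2}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ds}{ds}
\DeclareMathOperator{\cofib}{cofib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The Segal conjecture for unbounded spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $G$ be a finite group, $I(G)$ the augmentation ideal of its Burnside ring,
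and $N^GX$ the Hill--Hopkins--Ravenel norm of a spectrum $X$. If $X$ is bounded
below, then the $I(G)$-completion of $N^GX$ is Borel complete. For $G=C_p$ this
says that the Tate diagonal $X\to(X^{\otimes p})^{tC_p}$ is a $p$-completion.
That case is due to Lun{\o}e-Nielsen and Rognes under a finite type hypothesis
\cite[Theorem 5.13]{LNR} and to Nikolaus and Scholze without it
\cite[Theorem III.1.7]{NS}; a short proof is in \cite{N1}. For general $G$ the
finite type case is due to Bergsaker and Rognes \cite{BR}, extending Carlsson's
theorem for the sphere \cite{Car}. The bounded below case was recently proved by
Nikolaus \cite[Theorem 1.2]{N2}, who reports independent proofs by Subramanian
and by Yang.

We prove a version with no hypothesis on $X$. For a ring spectrum $E$ and a
spectrum or genuine $G$-spectrum $Y$, write
$Y^\wedge_E=\Tot(E^{\otimes\bullet+1}\otimes Y)$ for the $E$-nilpotent
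completion. It commutes with restriction and with genuine fixed points.

\begin{theorem}\label{thm:main}
Let $X$ be any spectrum.
\begin{enumerate}
\item[(a)] For every finite $p$-group $G$, the $G$-spectrum
$(N^GX)^\wedge_{\Fp}$ is Borel complete.
\item[(b)] For every finite group $G$, the $I(G)$-completion of
$(N^GX)^\wedge_{\Z}$ is Borel complete.
\end{enumerate}
\end{theorem}

For $G=C_p$, part (a) says that the Tate diagonal induces an equivalence
\begin{equation}\label{eq:tate}
 X^\wedge_{\Fp}\xrightarrow{\ \simeq\ }
 \cofib\Bigl(\bigl((X^{\otimes p})_{hC_p}\bigr)^\wedge_{\Fp}
 \xrightarrow{\ \mathrm{Nm}\ }
 \bigl((X^{\otimes p})^\wedge_{\Fp}\bigr)^{hC_p}\Bigr).
\end{equation}
On bounded below spectra, $(-)^\wedge_{\Z}$ is the identity and
$(-)^\wedge_{\Fp}$ is $p$-completion \cite[Theorems 6.5 and 6.6]{Bou}.
So Theorem~\ref{thm:main} contains the bounded below results above.

By \eqref{eq:tate}, the map $X\to X^\wedge_{\Fp}$ always factors through the
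Tate diagonal. In particular the Tate diagonal is split injective for every
$\Fp$-module $X$. For such $X$, both $X$ and $X^{\otimes p}$ are already
complete, and one might hope that the remaining completion in \eqref{eq:tate}
can be omitted too. It cannot.

\begin{theorem}\label{thm:sharp}
For $X=\bigoplus_{w\geq0}\Sigma^{-w}\Ft$, the Tate diagonal
$X\to(X^{\otimes2})^{tC_2}$ is not an equivalence, even after $2$-completion.
\end{theorem}

We have not proved an odd-primary analogue of Theorem~\ref{thm:sharp}.

Theorem~\ref{thm:main} also gives information about the sphere, since it
applies to the sum of all its desuspensions. At $p=2$, the root invariant of a
class in stem $n>0$ lies in stem at least $2n$ \cite{Jones}, and conjecturally
in stem at most $3n$; see \cite{MR,BG}.

\begin{corollary}\label{cor:root}
For every $s$ there is a constant $c_s$ such that, for all $n$, the $2$-primary
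root invariant of a class in $\pi_n\Sph$ of Adams filtration at most $s$ lies in
stem at most $2n+c_s$. Hence the conjectured bound $3n$ holds for all but
finitely many classes of positive stem in each Adams filtration.
\end{corollary}

The main point in the proof of Theorem~\ref{thm:main} is that the
$\Ext$-isomorphism for the Singer construction \cite{LDMA,AGM} holds
\emph{uniformly in the internal degree}. We show this by comparing the Adams
$E_1$-term with the completed Amitsur complex of \cite{N1}, equipped with a
filtration by digit sums. Related calculations appear in work of Hahn--Wilson
\cite{HW} and Andrews \cite{And}. For groups other than $C_p$ we follow the
outline of \cite{Car,BR,N2}, and we use \cite[Theorem 1.1]{BR}: if $G$ is a
$p$-group and $X$ is bounded below with mod $p$ homology of finite type, then
$(N^GX)^\wedge_p$ is Borel complete. Theorem~\ref{thm:sharp} comes from a family
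of long-lived classes in the Tate spectral sequence of $\Ft\otimes\Ft$. \\

We write $H_*$ for mod $p$ homology, $\A_*$ for the dual Steenrod algebra and
$\Ext^{s,n}(M)$ for the cohomology of the cobar complex of a comodule $M$.
A tower is \emph{pro-zero} if every term receives the zero map from some later
term. A \emph{pro-isomorphism} is a map of towers with pro-zero kernel and
cokernel. Towers that are isomorphic as pro-objects to constant ones are
\emph{pro-constant}; they are closed under kernels, cokernels and extensions.

Let $V$ be the reduced real regular representation of $G$. For $k\in\Z$ put
\[
 D^G_kX=(S^{-kV}\otimes X^{\otimes G})_{hG},\qquad
 F^G_kX=(S^{-kV}\otimes N^GX)^G .
\]
These form towers via $S^{-V}\to S^0$. We omit the superscript when $G=C_p$.
In that case there are fibre sequences $F_kX\to X\to\Sigma D_kX$, and the limit
of the second maps is the Tate diagonal. Since $N^GS^1=S^{1+V}$, we have
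\begin{equation}\label{eq:shift}
 D_k\Sigma^{-w}X\simeq\Sigma^{-w}D_{k+w}X,\qquad
 F_k\Sigma^{-w}X\simeq\Sigma^{-w}F_{k+w}X .
\end{equation}

Suppose that a $p$-group $\Gamma$ acts transitively on a set $S$, with reduced
permutation representation $V$. A homogeneous basis $\{\theta\}$ of $H_*X$
gives a splitting of $\Fp$-modules with $\Gamma$-action
\begin{equation}\label{eq:split}
 \Fp\otimes X^{\otimes S}\simeq(\Fp\otimes X)^{\otimes_{\Fp}S}
 \simeq\bigoplus_\theta\Sigma^{|S||\theta|}\Fp\ \oplus\ Z,
\end{equation}
where $Z$ is a sum of modules induced from intransitive subgroups. Such a
subgroup fixes a nonzero vector in $V$, so $S^{-V}\otimes Z\to Z$ is null.
Thus $Z$ contributes only pro-zero towers. For the same reason, spectra induced
from proper subgroups of $G$ may be ignored in the towers $F^G_k$.

We begin with the algebraic input. Put $q=1$ if $p=2$ and $q=2$ if $p$ is odd.
As in \cite{N1}, let $C^s$ be the degreewise completion of
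$\Fp[u_0^{\pm1},\ldots,u_s^{\pm1}]$ along the diagonal, now with $|u_i|=q$.
Set $u=u_s$ and $\eps_i=u_{i-1}-u_i$. Then $C^\bullet$ is the completed cobar
complex of the Hopf algebra $\Fp[\eps]$, with $\eps$ primitive, coacting on
$\Fp[u^{\pm1}]$ by $u\mapsto u+\eps$. Let $\ds(j)$ be the sum of the digits of
$j$ in base $p$. We define the \emph{level} of a monomial by
\[
 \operatorname{level}(u^m\eps_1^{j_1}\cdots\eps_s^{j_s})
 =pm+\ds(j_1)+\cdots+\ds(j_s).
\]
The closed spans $C^\bullet_{\leq d}$ of the monomials of level at most $d$
form a multiplicative filtration by subcomplexes. Each $C^s/C^s_{\leq d}$ is
finite-dimensional in each internal degree.

\begin{lemma}\label{lem:amitsur}
As $d\to-\infty$, the tower $\{H^s(C^\bullet/C^\bullet_{\leq d})\}_d$, summed
over all internal degrees, is pro-zero for $s>0$. For $s=0$ the unit map from
$\Fp$ is a pro-isomorphism.
\end{lemma}

\begin{proof}
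The nonnegative and the negative powers of $u$ span subcomplexes. So for $d<0$
we have $C^\bullet/C^\bullet_{\leq d}=C_+\oplus Q_d$, where $C_+$ is the Amitsur
complex of $\Fp\to\Fp[u]$, and $Q_d$ has as basis the monomials of level $>d$
with negative $u$-exponent. The cohomology of $C_+$ is $\Fp$. We must show that
$\{H^s(Q_d)\}_d$ is pro-zero.

By Lucas' theorem, the coalgebra $\Fp[\eps]$ is the tensor product over
$i\geq0$ of the duals of the algebras $\Fp[\partial_i]/\partial_i^p$, where
$\partial_i$ is dual to $\eps^{p^i}$. We draw two conclusions.

First, the digit sum is a grading on this coalgebra. Its cohomology is
generated by classes of degree $1$ and digit sum $1$ and by classes of degree
$2$ and digit sum $p$. Hence $\Ext^s_{\Fp[\eps]}(\Fp)$ is concentrated in digit
sums at most $ps$.

Second, let $M_m=u^{-1}\Fp[u^{-1}]/(u^{-m-1})$. Since
$(u+\eps)^{-1}=\sum_j(-\eps)^ju^{-1-j}$, the comodule $M_{p^n}$ is free on
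$u^{-1}$ over $\bigotimes_{i<n}\Fp[\partial_i]/\partial_i^p$, and the other
$\partial_i$ act as zero. So the projection $M_{p^{n+1}}\to M_{p^n}$ is the
external tensor product of identity maps with the augmentation
$\Fp[\partial_n]/\partial_n^p\to\Fp$. The source of this augmentation is
injective and its socle maps to zero. By the K\"unneth formula,
$M_{p^{n+1}}\to M_{p^n}$ induces zero on $\Ext^*_{\Fp[\eps]}$.

Now fix $s$ and $d<0$, and choose $n$ with $p^{n+1}\geq ps-d$. Let
$Q'\subseteq Q_d$ be the subcomplex spanned by the monomials with $u$-exponent
$-l<-p^n$, and filter it by $l$. The $l$-th layer is the part of the cobar
complex of $\Fp[\eps]$ with trivial coefficients and digit sum greater than
$d+pl$. Since $d+pl>ps$, we get $H^s(Q')=0$. Thus $H^s(Q_d)$ injects into
$H^s(Q_d/Q')$. For $d'<-p^{n+2}$, all monomials with $u$-exponent at least
$-p^{n+1}$ have level greater than $d'$. So $Q_{d'}\to Q_d/Q'$ factors through
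the map of cobar complexes induced by $M_{p^{n+1}}\to M_{p^n}$. It follows that
$H^s(Q_{d'})\to H^s(Q_d)$ is zero.
\end{proof}

\begin{lemma}\label{lem:ext}
For every spectrum $X$ and all $s,n$, the map
\[
 \Ext^{s,n}(H_*X)\longrightarrow\{\Ext^{s,n}(H_*\Sigma D_kX)\}_k
\]
is a pro-isomorphism.
\end{lemma}

\begin{proof}
We first reduce to showing that, for each $s$, the map
\begin{equation}\label{eq:uniform}
 \bigoplus_n\Ext^{s,n}(\A_*)\longrightarrow
 \Bigl\{\bigoplus_n\Ext^{s,n}(H_*\Sigma D_{n+k}\Fp)\Bigr\}_k
\end{equation}
is a pro-isomorphism. Up to induced summands, $D_k$ preserves direct sums. So
\eqref{eq:uniform} and \eqref{eq:shift} give the lemma for any sum of shifts of
$\Fp$, that is, for any $\Fp$-module. For general $X$ consider the cofibre
sequence $X\to\Fp\otimes X\to X'$. It is short exact on homology. By
\eqref{eq:split}, applying $\{H_*\Sigma D_k(-)\}_k$ gives a short exact sequence
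of pro-comodules. Compare the two long exact sequences in $\Ext$. For $s=0$ they
show first that our map is a pro-monomorphism for all spectra, and then that it
is a pro-isomorphism. For $s>0$, both sides are the cokernel of the map on
$\Ext^{s-1}$ induced by $\Fp\otimes X\to X'$, and we conclude by induction.

To prove \eqref{eq:uniform}, consider the $\E_\infty$-ring
$T=(\Fp\otimes\Fp^{\otimes p})^{tC_p}$, with trivial action on the first
factor, and put $B=\pi_*T$. Write
$\hat H^*=\hat H^*(C_p;\Fp)=\Fp[t^{\pm1}]\otimes\Lambda(z)$, where $t$ and $z$
have cohomological degrees $q$ and $1$. Here and below, all exterior generators
are to be omitted when $p=2$. By \eqref{eq:split},
\[
 B=\prod_\theta\hat H^*\cdot\theta^{\otimes p},\qquad
 \Fil^jB=\prod_\theta\hat H^{\geq j}\cdot\theta^{\otimes p},
\]
where $\theta$ runs through a basis of $\A_*$ and $\Fil$ is the Tate
filtration. This is a complete filtered $\A_*$-comodule algebra. The quotient
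$B/\Fil^{(p-1)k}$ is the subcomodule of $H_*\Sigma D_k\Fp$ given by the image
of $H_*\Sigma D_{k+1}\Fp$. So in \eqref{eq:uniform} we may replace
$H_*\Sigma D_{n+k}\Fp$ by $B/\Fil^{(p-1)(n+k)}$.

\emph{Generators for $B$.}
There are three ring maps $\iota_0,\iota_1,\iota_2\colon\Fp\to T$: the trivial
map and the Tate-valued Frobenius on the first factor, and the Tate diagonal
into the second. Write $g_{ij}\colon\A_*\to B$ for the ring map induced by
$\iota_i\otimes\iota_j$. Then $g_{02}$ is the convolution of $g_{01}$ and
$g_{12}$ for the coproduct
\[
 \Delta\xi_n=\sum_i\xi_{n-i}^{p^i}\otimes\xi_i,\qquad
 \Delta\tau_n=\tau_n\otimes1+\sum_i\xi_{n-i}^{p^i}\otimes\tau_i .
\]
The map $g_{02}$ is the comodule map inducing \eqref{eq:uniform}. By naturality
of the Tate diagonal, $\varphi:=g_{12}$ sends $\theta$ to
$t^{(p-1)|\theta|/q}\,\theta^{\otimes p}$, up to a nonzero scalar. The Frobenius
is the total Steenrod operation \cite[Theorem IV.1.15]{NS}. On the polynomial
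and exterior generators $y,x$ of $H^*(BC_p)$ it is given by
\begin{equation}\label{eq:steenrod}
 y\longmapsto y-t^{1-p}y^p,\qquad x\longmapsto x-t^{-1}zy .
\end{equation}
So $g_{01}(\xi_1)=-t^{1-p}$ and $g_{01}(\tau_0)=\pm t^{-1}z$, and $g_{01}$ kills
the other generators. Setting $b_n=g_{02}(\xi_n)$ and $c_n=g_{02}(\tau_n)$, we
obtain $c_0=\varphi(\tau_0)\pm t^{-1}z$ and, for $n\geq1$,
\[
 b_n=\varphi(\xi_n)-t^{-(p-1)p^{n-1}}\varphi(\xi_{n-1}),\qquad
 c_n=\varphi(\tau_n)-t^{-(p-1)p^{n-1}}\varphi(\tau_{n-1}).
\]
In each formula the second term has lower filtration than the first. Thus $c_0$
has filtration $-1$, while for $n\geq1$ the classes $c_n$ and $b_n$ have
filtrations $-(p-1)$ and $-q(p-1)$. By completeness, $-b_1$ has a unique
$(p-1)$-st root $u$ with leading term $t^{-1}$. We conclude that
\[
 \gr B=\Fp[u^{\pm1},b_2,b_3,\ldots]\otimes\Lambda,\qquad
 \Lambda=\Lambda(c_0,c_1,\ldots).
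\]
Let $B'\subseteq B$ be the closure of $\Fp[u^{\pm1},b_2,b_3,\ldots]$ and let
$P=\Fp[\xi_1,\xi_2,\ldots]$. The coaction on $b_n$ and $c_n$ is given by
$\Delta$, and uniqueness of roots determines it on $u$. In particular $B'$ is a
complete $P$-comodule algebra.

\emph{Removing the exterior generators.}
Let $p$ be odd and let $E=\Lambda(\tau_0,\tau_1,\ldots)$ be the exterior
quotient of $\A_*$. As an $E$-comodule, $B/\Fil^j$ is the sum of the comodules
$\mu\cdot\Lambda/\Fil^{j-i}\Lambda$, where $\mu$ runs through the monomials of
$B'$ and $i$ is the filtration of $\mu$. The summands with $i<j$ are copies of
$\Lambda\cong E$, and together they contribute $B'/\Fil^j$ to $\Ext^0_E$.

For $l\geq-1$, the subspace $\Lambda_{\leq l}=\Fil^{-(p-1)l}\Lambda$ is spanned
by the monomials of length at most $l$. The groups
$\Ext^*_E(\Lambda/\Lambda_{\leq l-1})$ are computed by the truncated Koszul
complex $\Lambda/\Lambda_{\leq l-1}\otimes\Fp[v_0,v_1,\ldots]$ with
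$dc_n=v_n$. For $l\geq0$ its cohomology is concentrated in length $l$. So
$\Lambda/\Lambda_{\leq l-1}\to\Lambda/\Lambda_{\leq l}$ is zero on $\Ext_E^*$.
For $i\geq j$, the projection
$\Lambda/\Fil^{j-i+2(p-1)}\to\Lambda/\Fil^{j-i}$ factors through such a map.
Hence the cokernels of the inclusions
$B'/\Fil^j\to\Ext^*_E(B/\Fil^j)$ are killed by $2(p-1)$ transition maps. By the
Cartan--Eilenberg spectral sequence, the kernel and cokernel of
\[
 \Ext^{s,*}_P(B'/\Fil^j)\longrightarrow\Ext^{s,*}_{\A_*}(B/\Fil^j)
\]
are killed by a number of transition maps depending only on $p$ and $s$. So in
\eqref{eq:uniform} we may replace $(\A_*,B)$ by $(P,B')$. For $p=2$ these pairs
are equal.

\emph{Comparison with $C^\bullet$.}
Let $\Omega^s=P^{\otimes s}\mathbin{\widehat\otimes}B'$ be the cobar complex.
Give an element of internal degree $n$ and filtration $j$ the level
$((p-1)n-j)/q$. Then $u$ has level $p$, and $\xi_n$ has level $(p-1)(p^n-1)$.
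The target of \eqref{eq:uniform} has become
$H^s(\Omega^\bullet/\Omega^\bullet_{\leq d})$ with $d=-(p-1)k/q$. By
Lemma~\ref{lem:amitsur}, it remains to find a unital filtered chain map
$\kappa\colon\Omega^\bullet\to C^\bullet$ which is a quasi-isomorphism on
associated graded complexes.

Let $\gamma_i(y)=\sum_n\xi_n^{(i)}y^{p^n}$ be the series whose coefficients lie
in the $i$-th factor of $\Omega^s$. Put $f_s(y)=\sum_nb_ny^{p^n}$ and
$f_{i-1}=f_i\circ\gamma_i$. The coefficient of $y^p$ in $f_i$ is $-u_i^{p-1}$
for a unique $u_i$ with leading term $u$. The $u_i^{\pm1}$ and the coefficients
of the $f_i$ generate $\Omega^s$ topologically, and the cosimplicial maps
reindex the pairs $(f_i,u_i)$. We want
\[
 \kappa(u_i)=u_i,\qquad \kappa(f_i)=y-u_i^{p-1}y^p .
\]
Solving $f_{i-1}=f_i\circ\gamma_i$ leads us to define a ring map by
$\kappa(u)=u$, by $\kappa(b_n)=0$ for $n\geq2$, and by
\begin{equation}\label{eq:kappa}
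 \kappa(\xi^{(i)}_{n+1})
 =u_i^{p^n-1}\bigl(u_i^{p-1}-u_{i-1}^{p-1}\bigr)^{p^n}
 =u^{(p-1)p^n-1}\eps_i^{p^n}+(\text{lower level})
\end{equation}
for $n\geq0$. The leading term has level $(p-1)(p^{n+1}-1)$, the same as
$\xi_{n+1}$. So $\kappa$ is filtered and extends to $\Omega^s$. It takes the
desired values on $f_i$ and, by uniqueness of roots, on $u_i$. Hence it is
cosimplicial.

The comodule $\gr B'$ is isomorphic to
$\Fp[u^{\pm1}]\otimes\Fp[\xi_1^p,\xi_2^p,\ldots]$, with $u$ primitive and
$b_{n+1}/b_1$ corresponding to $\xi_n^p$. It is therefore coinduced from the
trivial comodule $\Fp[u^{\pm1}]$ over $\bar P=P/(\xi_1^p,\xi_2^p,\ldots)$.
On the other side, $\gr C^s$ is the truncated polynomial algebra of height $p$
over $\Fp[u^{\pm1}]$ on the classes $\eps_i^{p^n}$. By \eqref{eq:kappa},
$\gr\kappa$ is the change of rings map
$\gr\Omega^\bullet\to\bar P^{\otimes\bullet}\otimes\Fp[u^{\pm1}]$ followed by an
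isomorphism. So it is a quasi-isomorphism.
\end{proof}

Call a tower of comodules $\{M_k\}$ \emph{good} if, for every $n$, the tower
$\{\Ext^{s,n}(M_k)\}$ is pro-zero for $s>0$ and pro-constant for $s=0$. Good
towers are closed under extensions of pro-comodules. The next proof adapts the
wreath product argument of \cite{AGM,PW,BR} to towers.

\begin{lemma}\label{lem:good}
For every finite $p$-group $G$ and every $\Fp$-module $X$, the tower
$\{H_*D^G_kX\}_k$ is good.
\end{lemma}

\begin{proof}
For trivial $G$ this holds because $H_*X$ is cofree. In general, the Thom
isomorphism identifies the transition maps with the cap product with the Euler
class $e$ of $V$. This class vanishes on all proper subgroups. If $G$ is not
elementary abelian, it is therefore nilpotent \cite{QV}, and the tower is
pro-zero.

Let $G=A\times C_p$ be elementary abelian, and assume the lemma for $A$. The
translation action of $G$ on itself extends to $\Gamma=A^p\rtimes C_p$. Put
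\[
 M_k=H_*D^G_kX,\qquad
 M_k'=H_*\bigl((S^{-kV}\otimes X^{\otimes G})_{h\Gamma}\bigr)=H_*D_kD^A_kX .
\]
Apply Lemma~\ref{lem:ext} to each $D_j^AX$ and pass to the diagonal of the
resulting double tower. This shows that $\{M'_k\}$ is good.

The subgroup $U=\Hom(C_p,A)\subseteq A^p$ normalizes $G$, so it acts on
$\{M_k\}$. We claim that $\{H_0(U;M_k)\}\to\{M'_k\}$ is a pro-isomorphism and
that $\{H_1(U;M_k)\}$ is pro-zero. Since $U$ is a $p$-group, the claim implies
that $\{M_k\otimes_{\Fp[U]}-\}$ is an exact functor from finite
$\Fp[U]$-modules to pro-comodules. A composition series of $\Fp[U]$ then
exhibits $\{M_k\}$ as an iterated extension of $|U|$ copies of $\{M'_k\}$,
which proves the lemma.

The claim does not involve the coaction, so we may use \eqref{eq:split} for
$\Gamma$. Up to shift, all the summands indexed by $\theta$ give the same
towers. After dualizing, we must show that a power of $e$ annihilates
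$H^1(U;H^*(G))$ and the kernel and cokernel of $H^*(\Gamma)\to H^*(G)^U$.
These are finitely generated $H^*(\Gamma)$-modules, and $e$ is divisible by the
class $t$ inflated from $C_p$. So it suffices to show that they vanish after
inverting $t$.

Let $y_i,x_i$ be the polynomial and exterior generators of $H^*(A)$, and put
$w_i=y_i/t$ and $x_i'=x_i-zw_i$. Then
\[
 H^*(G)[t^{-1}]=\hat H^*\otimes\Lambda(x_i')\otimes\Fp[w_i].
\]
The group $U$ fixes $\hat H^*$ and the $x'_i$, and translates the $w_i$ by
arbitrary elements of $\Fp$. So this is a free $\Fp[U]$-module with invariants
$\hat H^*\otimes\Lambda(x_i')\otimes\Fp[w_i^p-w_i]$. The ring
$H^*(\Gamma)[t^{-1}]$ is free over $\hat H^*$ on the total powers of the
monomials in the $x_i$ and $y_i$. By \eqref{eq:steenrod} it maps isomorphically
onto these invariants.
\end{proof}

Let $I$ be the fibre of $\Sph\to\Fp$, and let $L_s$ be the cofibre of
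$I^{\otimes s+1}\to\Sph$, so that $Y^\wedge_{\Fp}=\lim_sL_s\otimes Y$. Let
$\mathcal P$ be the family of proper subgroups of $G$. Since
$\widetilde E\mathcal P=S^{\infty V}$, we have
\[
 \Psi(X):=F\bigl(\widetilde E\mathcal P,(N^GX)^\wedge_{\Fp}\bigr)^G
 \simeq\lim_{s,k}L_s\otimes F^G_kX .
\]
We regard systems indexed by $(s,k)$ as towers by passing to the diagonal.

\begin{lemma}\label{lem:defect}
For every nontrivial finite $p$-group $G$ and every spectrum $X$, we have
$\Psi(X)=0$.
\end{lemma}

\begin{proof}
For a cofibre sequence $X'\to X\to X''$, the norm $N^GX$ has a finite
filtration whose outer layers are $N^GX'$ and $N^GX''$. The other layers are
sums of spectra induced from proper subgroups. So $\Psi$ is exact, as in
\cite{N2}. Isotropy separation gives a finite filtration of $F^G_kX$, natural
in $k$ and $X$, with one layer
\begin{equation}\label{eq:layers}
 \bigl(S^{-kV^H}\otimes X^{\otimes H\backslash G}\bigr)_{hW_GH}
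\end{equation}
for each conjugacy class of subgroups $H$, where $W_GH$ is the Weyl group.

The map $\Fp\otimes I\to\Fp$ is null as a map of $\Fp$-modules, so its tensor
powers over $\Fp$ are equivariantly null. Thus $I\otimes X\to X$ induces the
null map on each layer \eqref{eq:layers} after tensoring with $\Fp$. As $L_s$
is a finite extension of the spectra $\Fp\otimes I^{\otimes j}$, we get
$\lim_mL_s\otimes F_k^G(I^{\otimes m}\otimes X)=0$ for all $s$ and $k$.
Exchanging limits and using exactness gives
$\Psi(X)\simeq\lim_m\Psi(L_m\otimes X)$. By exactness again, we may assume that
$X$ is an $\Fp$-module, say $X=\bigoplus_iX_i$ with each $X_i$ a shift of $\Fp$.

For a spectrum $Y$, let $\Pi^s_nY$ be the image of
$\pi_n(L_{s+1}\otimes Y)\to\pi_n(L_s\otimes Y)$. The derived exact couple of
the Adams tower gives $\Pi^0_nY=\Ext^{0,n}(H_*Y)$ and exact sequences
\[
 \Ext^{s,n+s}(H_*Y)\longrightarrow\Pi^s_nY\longrightarrow\Pi^{s-1}_nY
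 \longrightarrow\Ext^{s+1,n+s}(H_*Y).
\]
So if a tower $\{Y_k\}$ has good homology, then
$\{\pi_n(L_s\otimes Y_k)\}_{s,k}$ is pro-isomorphic to
$\{\Ext^{0,n}(H_*Y_k)\}_k$, and hence pro-constant.

If $H$ is normal, the layer \eqref{eq:layers} is $D_k^{G/H}X$, and
Lemma~\ref{lem:good} applies. Otherwise $W_GH$ fixes a nonzero vector in $V^H$,
so the transition maps are null. It follows that
$\{\pi_n(L_s\otimes F^G_kX)\}_{s,k}$ is pro-constant for every $n$.

It remains to show that its limit vanishes. The norm $N^GX$ is the sum of the
$N^GX_i$ and of spectra induced from proper subgroups. Therefore
\[
 \lim_{s,k}\pi_n(L_s\otimes F^G_kX)
 =\lim_{s,k}\bigoplus_i\pi_n(L_s\otimes F^G_kX_i)
 \subseteq\prod_i\lim_{s,k}\pi_n(L_s\otimes F^G_kX_i).
\]
The $i$-th factor is a quotient of $\pi_n\Psi(X_i)$. Finally,
$(N^G\Fp)^\wedge_{\Fp}=(N^G\Fp)^\wedge_p$ is Borel complete by
\cite[Theorem 1.1]{BR}, so $\Psi(\Fp)=0$ and hence $\Psi(X_i)=0$. (For $G=C_p$
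this last step also follows from Lemma~\ref{lem:ext}.)
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove (a) by induction on $|G|$, the trivial group being clear. Put
$Y=(N^GX)^\wedge_{\Fp}$. Its restriction to a proper subgroup $H$ is
$(N^H(X^{\otimes[G:H]}))^\wedge_{\Fp}$, which is Borel complete by induction.
So $F(E\mathcal P_+,Y)\simeq F(EG_+,Y)$. By Lemma~\ref{lem:defect} we also have
$Y\simeq F(E\mathcal P_+,Y)$.

Part (b) follows by a transfer argument of the kind used in \cite{MM}. Put
$Y=N^GX$. The terms of $\Z^{\otimes\bullet+1}\otimes Y/p$ admit $\Fp$-module
structures, and those of $\Fp^{\otimes\bullet+1}\otimes Y/p$ admit $\Z$-module
structures. Totalizing
$\Z^{\otimes\bullet+1}\otimes\Fp^{\otimes\bullet+1}\otimes Y/p$ in both orders
therefore gives $Y^\wedge_{\Z}/p\simeq Y^\wedge_{\Fp}/p$.

We must show that $Z=F(\widetilde EG,Y^\wedge_{\Z})^\wedge_{I(G)}$ vanishes. Let
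$p$ be any prime and $H$ a Sylow $p$-subgroup. By (a), $Z/p$ restricts to zero
on $H$. So the element $[G:H]-[G/H]\in I(G)$ acts on $Z/p$ as the integer
$[G:H]$, hence invertibly. Since $Z/p$ is $I(G)$-complete, it is zero. Thus $Z$
is rational. Its underlying spectrum is zero, so $|G|-[G/1]\in I(G)$ acts
invertibly on $Z$, and $Z=0$.
\end{proof}

From now on let $p=2$, so that $V$ is the sign representation of $C_2$. Let
$N=\Ft\otimes\Ft$ with the swap action, which induces the conjugation $\chi$ on
$\A_*$. Its Tate spectral sequence has the form
\[
 \hat E_2^{j,d}=\hat H^j(C_2;\A_d)\Longrightarrow\pi_{d-j}N^{tC_2},
 \qquad d_r\colon\hat E_r^{j,d}\to\hat E_r^{j+r,d+r-1}.
\]
From $\hat E_2$ on, it can be constructed either from the Whitehead tower of
$N$ or from the tower $\{F_j\Ft\}_{j\in\Z}$, whose layers are
$F_j\Ft/F_{j+1}\Ft\simeq\Sigma^{-j}N$; see
\cite[Section 10 and Appendix B]{GM}. We construct classes in it as iterated
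boundaries, in the manner of the Greek letter elements of \cite{MRW}.

\begin{lemma}\label{lem:long}
Let $n\geq1$ and $d=(2^{n+1}-1)(2^{n+1}-2)$. Then $\hat E_{n+2}^{j,d}\neq0$ for
every $j\in\Z$.
\end{lemma}

\begin{proof}
Put $\fa_i=(\xi_1,\ldots,\xi_i)\subseteq\A_*$. We first realize the quotients
$\A_*/\fa_i$ by $N$-modules in spectra with $C_2$-action. The nullhomotopies of
$2$ in the two factors of $N$ are exchanged by $C_2$. Together they form an
equivariant map $S^V\to N$ with underlying class $\xi_1$. Let $J_1$ be the
cofibre of the resulting map $\Sigma^VN\to N$. Let $J$ be the free
$\E_1$-$N$-algebra on the pointed module $N\to J_1$. Its James filtration
$N=J_0\to J_1\to\cdots$ has layers $J_m/J_{m-1}\simeq\Sigma^{m(1+V)}N$, where
$J_{-1}=0$.

Forget the action for a moment. The truncation $J\to\Ft$ is an equivalence;
compare \cite{BHLSZ}. Indeed, $\Ft\otimes_NJ$ is the free $\E_1$-algebra on a
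class of degree $2$, and its map to $\Ft\otimes_N\Ft=\THH(\Ft)$ is an
isomorphism on $\pi_2$. This map is an equivalence because $\pi_*\THH(\Ft)$ is
polynomial on a class of degree $2$ \cite{Bok}, and $\Ft\otimes_N-$ is
conservative on connective modules.

The Koszul complex $\bigotimes_{i\geq1}N/\xi_i$, formed over $N$, is a second
cell structure on $\Ft$ with one cell in each even dimension. A cellular
equivalence between the two structures is an equivalence on all skeleta, as one
checks after applying $\Ft\otimes_N-$. So for $2^i\mid m$, the module
$J_{m+2^i-1}/J_{m-1}$ is $\Sigma^{2m}N/(\xi_1,\ldots,\xi_i)$. Its homotopy is a
shift of $\A_*/\fa_i$. The group $C_2$ acts semilinearly and fixes the
generator, so it acts by $\chi$.

Put $Y_i=J_{2^n-1}/J_{2^n-2^i-1}$ for $0\leq i\leq n$, and let $Y_i'$ be the
fibre of $Y_i\to Y_{i-1}$. Up to shifts, the equivariant cofibre sequence
$\Sigma^{-1}Y_{i-1}\to Y'_i\to Y_i$ induces on homotopy the exact sequence
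\[
 0\longrightarrow\A_*/\fa_{i-1}\xrightarrow{\ \xi_i\ }\A_*/\fa_{i-1}
 \longrightarrow\A_*/\fa_i\longrightarrow0 .
\]
Hence the Whitehead towers also form a cofibre sequence. It follows that the
connecting map
\[
 \delta_i\colon\hat H^j(C_2;\A_*/\fa_i)\longrightarrow
 \hat H^{j+1}(C_2;\A_*/\fa_{i-1}),\qquad f\longmapsto(f+\chi f)/\xi_i,
\]
comes from a map of Tate spectral sequences. Here we identify every $\hat H^j$
with $\ker(1+\chi)/\operatorname{im}(1+\chi)$. The Tate spectral sequence of
$Y_0=\Sigma^{(2^n-1)(1+V)}N$ is a reindexing of that of $N$. We also have the
map $N=J_0\to Y_n$, which induces reduction modulo $\fa_n$.

Let $R=2^{n+1}$, and consider the following elements of $\pi_*Y_n=\A_*/\fa_n$:
\[
 g=\xi_{n+2}\xi_{n+3}\cdots\xi_{2n+1},\qquad h=\xi_{n+1}^{R-2}.
\]
Their degrees are $R(R-2)-n$ and $d=(R-1)(R-2)$. The conjugates
$\zeta_l=\chi\xi_l$ satisfy $\zeta_l=\sum_{i=1}^l\zeta_{l-i}^{2^i}\xi_i$. So
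$\zeta_l\equiv\xi_l$ modulo $\fa_n$ for $l\leq2n+1$, and $\chi$ is the identity
on $\A_*/\fa_n$ in degrees below $R^2-1$. In particular $g$ and $h$ are nonzero
classes in $\hat H^j(C_2;\A_*/\fa_n)$ for every $j$. We claim that
\begin{equation}\label{eq:greek}
 \delta_1\cdots\delta_n(g)\equiv h\pmod{\fa_n}.
\end{equation}
The recursion gives $\partial\zeta_l/\partial\xi_i=\zeta_{l-i}^{2^i}$. Write an
invariant $f\in\A_*/\fa_i$ as a polynomial in $\xi_{i+1},\xi_{i+2},\ldots$.
Differentiating $\xi_i\,\delta_if=f+\chi f$ with respect to $\xi_i$ yields
\[
 \delta_if\equiv\chi(\nabla_if)\pmod{\fa_i},\qquad
 \nabla_i=\sum_{l>i}\xi_{l-i}^{2^i}\frac{\partial}{\partial\xi_l}.
\]
The derivations $\nabla_i$ preserve $\fa_n$, and their coefficients are
squares. So modulo $\fa_n$ we have
\[
 \delta_1\cdots\delta_n(g)\equiv\nabla_1\cdots\nabla_n(g)
 =\sum_{\pi\in\Sigma_n}\prod_{i=1}^n\xi_{n+1+\pi(i)-i}^{2^i}.
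\]
A term lies in $\fa_n$ unless $\pi(i)\geq i$ for all $i$. Only the identity
permutation remains, and it contributes $h$. This proves \eqref{eq:greek}.

Finally we use two gaps in $\A_*/\fa_n$. A monomial $\xi_{i_1}\cdots\xi_{i_l}$
with all $i_a>n$ has degree $Rm-l$, where $m=\sum_a2^{i_a-n-1}$ and
$\ds(m)\leq l\leq m$. So all degrees lie in the intervals
$[(R-1)m,\,Rm-\ds(m)]$, whose endpoints increase with $m$. We have
$\ds(R-2)=\ds(R-3)=n$. Thus $|g|$ is the right endpoint for $m=R-2$, and the
next interval begins at $|g|+n+1$. Likewise $|h|$ is the left endpoint for
$m=R-2$, and the previous interval ends at $|h|-n-2$.

So in the Tate spectral sequence of $Y_n$, for $r\leq n+1$ and in every
cohomological degree, $g$ supports no $d_r$ and $h$ is not hit by a $d_r$.
Hence $\delta_1\cdots\delta_n(g)$ survives to $\hat E_{n+2}^{j,d}$ for every
$j$, and by \eqref{eq:greek} it is nonzero there.
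\end{proof}

A tower of countable abelian groups with vanishing $\lim^1$ is Mittag-Leffler
\cite{Gray}. If its limit also vanishes, it is therefore pro-zero. We use this
in both remaining proofs.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Multiplication by $2$ is null on $X$, and hence on $(X^{\otimes2})^{tC_2}$
because this functor of $X$ is exact. So both spectra are $2$-complete. Suppose
that the Tate diagonal is an equivalence, that is, $\lim_kF_kX=0$. The groups
$\pi_iF_kX$ are countable, so they form a pro-zero tower for each $i$.

Write $F_j=F_j\Ft$. By \eqref{eq:shift}, each tower
$\{\Sigma^{-w}F_{w+k}\}_k$ with $w\geq0$ is a retract of $\{F_kX\}_k$. So there
are integers $0<a<b$, with $a$ even, such that the maps
\[
 \pi_wF_{w+a}\longrightarrow\pi_wF_w\qquad\text{and}\qquad
 \pi_{w-1}F_{w+b}\longrightarrow\pi_{w-1}F_{w+a+1}
\]
are zero for all $w\geq0$. Let $x\in\pi_w(F_{w+a}/F_{w+a+1})$ survive to
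$\hat E_b$. Its boundary in $\pi_{w-1}F_{w+a+1}$ lifts to $\pi_{w-1}F_{w+b}$, so
it is zero. Thus $x$ lifts to $\pi_wF_{w+a}$. This lift dies in $\pi_wF_w$, so
$x$ is zero on the page $\hat E_{a+1}$. We have shown that
\[
 \hat E_b^{\,w+a,\,2w+a}=0\qquad\text{for all }w\geq0 .
\]
Every large even integer has the form $2w+a$. This contradicts
Lemma~\ref{lem:long} for large $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:root}]
We have $D_m\Sph=\mathbb{RP}^\infty_{-m}$. By definition, the root invariant of
$\alpha\in\pi_n\Sph$ lies in stem $n+m-1$, where $m$ is minimal such that
$\alpha$ has $2$-locally nonzero image in $\pi_n\Sigma D_m\Sph$.

Apply Lemma~\ref{lem:defect} to $G=C_2$ and
$X=\bigoplus_{n\geq0}\Sigma^{-n}\Sph_{(2)}$. The groups
$\pi_0(L_k\otimes F_kX)$ are countable, so they form a pro-zero tower. Given
$s$, there is therefore a $k$ such that $\pi_0F_kX\to\pi_0(L_s\otimes X)$ is
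zero. Let $\alpha\in\pi_n\Sph$ have Adams filtration at most $s$, and view it in
$\pi_0X$. It is nonzero in $\pi_0(L_s\otimes X)$, so it does not lift to
$F_kX$. By \eqref{eq:shift}, its image in $\pi_n\Sigma D_{n+k}\Sph_{(2)}$ is
nonzero. Thus $m\leq n+k$, and we may take $c_s=k-1$. The last assertion follows
because the stems $0<n<c_s$ contain only finitely many classes.
\end{proof}

\subsection*{AI Statement.}
This note, including its proofs, was written by an AI system.

\end{document}
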